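\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\epsilon}
\newcommand{\Fs}{\slashed{F}}
\newcommand{\Is}{\slashed{I}}
\newcommand{\Js}{\slashed{J}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\NB}{N_{\rm IIB}}
\newcommand{\curl}{\mathop{\rm curl}}

\begin{document}

\title{\bf The supersymmetry of uplifted solutions\\
and new deformations of $AdS_5\times S^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the supersymmetry of the type IIB uplift of an arbitrary solution
of D=5 minimal gauged supergravity with non-zero field strength. The number of
supersymmetries is the same as in D=5, unless the internal space is locally $S^5$
and the solution lies in one of two classes, when there are exactly six more.
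One class is parametrised by K\"ahler surfaces of constant negative scalar
curvature. The other consists of waves governed by linear equations. The largest
possible number is ten, and it is attained by a smooth soliton. Charged black
holes gain no supersymmetry. We also construct an infinite-dimensional family of
smooth deformations of $AdS_5\times S^5$, free of closed timelike curves, which
preserve precisely six supersymmetries, none of them visible in the D=5 minimal
theory.
\end{abstract}

\section{Introduction}

Many of the known asymptotically $AdS$ solutions of string theory were first found
in gauged supergravity. In particular, every solution of D=5 minimal gauged
supergravity lifts to type IIB supergravity, either on $S^5$ \cite{cejm} or on any
other Sasaki--Einstein five-manifold $Y$ \cite{BL}, and its Killing spinors lift with
it (see e.g.\ appendix C of \cite{ABMM}). If $N_5$ and $\NB$ are the numbers of real
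supersymmetries in five and ten dimensions, this gives $\NB\ge N_5$. The vacuum
$AdS_5\times S^5$ shows that the inequality can be strict. The exact value of $\NB$
matters in holography, because it fixes the BPS sector to which the dual states belong.

Gauntlett, Gutowski and Suryanarayana \cite{GGS} computed $\NB$ for two
one-parameter families: the G\"odel-type deformation of $AdS_5$ found in
\cite{GG} (see also \cite{BK}), and the black holes of \cite{GR}. They evaluated
the ten-dimensional integrability conditions by computer algebra and found
$\NB=N_5=2$ in both cases. Other examples have been treated since, such as the
near-horizon geometry of these black holes \cite{SSS}. To our knowledge, the exact
number has only been obtained one family at a time.

Here we treat all solutions at once, with no assumption of symmetry or of D=5
supersymmetry. If the field strength $F$ is not identically zero, we show that
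\be\label{main}
\NB=\begin{cases}
N_5+6 & \text{if $Y$ is locally $S^5$ and the solution is locally \eqref{tl} or \eqref{nl},}\\
N_5 & \text{in every other case.}
\end{cases}
\ee
The class \eqref{tl} contains one solution for each K\"ahler surface of scalar
curvature $-24$, in units of the $AdS$ radius. The class \eqref{nl} consists of
charged waves. It follows that $\NB\le10$, and we show that every even value up to ten
occurs. It also follows that no solution with a Killing horizon and
$F_{\mu\nu}F^{\mu\nu}\not\equiv0$ gains supersymmetry. This extends the black hole
result of \cite{GGS} to the general black holes of \cite{CCLP}, and to any
charged black rings or black lenses that the theory may possess.

The exceptional solutions include regular ones. We prove that $AdS_5\times S^5$
has smooth deformations, without closed timelike curves (CTCs), which depend on a
free function on $S^3$ and preserve exactly six supersymmetries. By comparison,
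the deformation studied in \cite{GGS} preserves two. We also exhibit explicit
solitons asymptotic to $AdS_5/\mathbb Z_p$. They preserve six supersymmetries for
$p\ge4$ and ten for $p=3$.

Several ingredients have precedents. It has long been known that a truncation can
hide supersymmetry \cite{KO,BTV}. The bosonic equations of the $U(1)^3$ theory are
unchanged when two of the gauge fields change sign, so one may also look for extra Killing
spinors by putting constant scalars and gauge fields $(A,-A,-A)$ into the
classifications of \cite{GR2,GS}. Such a search cannot show that there are no further
Killing spinors in ten dimensions, which is the main content of \eqref{main}. The role of
constant scalar curvature parallels LeBrun's observation that such K\"ahler surfaces
solve the Euclidean Einstein--Maxwell equations \cite{LeB}. Special cases of
\eqref{nl} appear in \cite{KL}, and related gyratons in \cite{CKZ}. After the change of
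sign, the soliton metrics belong to the $U(1)^3$ families studied in \cite{CGLP,DK},
where two supersymmetries are exhibited. For these solitons it is the
ten-dimensional count that is new.

Section 2 presents the two classes of D=5 solutions and the regular examples.
Section 3 solves the type IIB Killing spinor equation and proves \eqref{main}.
Section 4 applies the result to black holes, deformations and solitons. Three
appendices contain the spinor formulae and an existence proof.

\section{The five-dimensional solutions}

We use the conventions of \cite{GGS} with $l=1$, except that our potential $A$ is
$2/\sqrt3$ times theirs. Thus the signature is mostly plus, $\e_{01234}=1$, and
$*e^{12}=e^{034}$, where $e^{12}=e^1\wedge e^2$ and so on. With $F=dA$ and
$F^2=F_{\mu\nu}F^{\mu\nu}$, the field equations are
\be\label{eom}
R_{\mu\nu}=-4g_{\mu\nu}+\tfrac32F_{\mu\rho}F_\nu{}^\rho-\tfrac14g_{\mu\nu}F^2,
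\qquad d*F+F\wedge F=0 .
\ee

\subsection{The timelike class}

Let $h$ be a four-dimensional K\"ahler metric with scalar curvature $-24$, K\"ahler
form $J$ and Ricci form $\rho$. Orient it so that $J$ is anti-self-dual, and give
spacetime the orientation $e^0\wedge{\rm vol}_h$. The solutions in the first class are
\be\label{tl}
ds_5^2=-(e^0)^2+h,\qquad F=-\tfrac12(\rho+6J),\qquad
e^0=dt+\omega,\qquad d\omega=-2J-F .
\ee
The two-form $F$ is closed. It is proportional to the trace-free part of $\rho$, so it is
self-dual, and it vanishes only where $h$ is Einstein.

To check \eqref{eom}, note that $*F=e^0\wedge F$ and $J\wedge F=0$, which give the
Maxwell equation. Next put $G=de^0$, and let hats refer to $h$. We have
$\hat R_{ij}=-6\delta_{ij}-2F_{ik}J_{jk}$ and $F_{ik}F_{jk}=\frac14F^2\delta_{ij}$, so
\be
R_{00}=\tfrac14G_{ij}G_{ij}=4+\tfrac14F^2,\qquad
R_{ij}=\hat R_{ij}+\tfrac12G_{ik}G_{jk}=\left(-4+\tfrac18F^2\right)\delta_{ij}.
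\ee
Finally $R_{0i}\propto\hat\nabla_jG_{ji}$ vanishes, because $J$ and $F$ are
co-closed. These are the Einstein equations.

\subsection{The null class}

Let $x^i=(x,y,z)$, and in this subsection let $\nabla$ be the flat gradient in these
co-ordinates. The solutions in the second class are
\be\label{nl}
ds_5^2=\frac1{z^2}\left[2du\,(dv+\beta_idx^i)+H\,du^2+dx^idx^i\right],
\qquad A=W\,du ,
\ee
with orientation $du\wedge dv\wedge dx\wedge dy\wedge dz$. Here $W,\beta_i,H$ are
independent of $v$ and satisfy
\begin{align}
&\nabla\cdot(z^{-1}\nabla W)=0,\qquad \curl\beta=z^3\,\nabla(W/z^2),\label{nl1}\\
&z^3\,\nabla\cdot\left[z^{-3}(\nabla H-2\partial_u\beta)\right]
=|\curl\beta|^2-3z^2|\nabla W|^2 .\label{nl2}
\end{align}
The first equation is the Maxwell equation, and it is also the integrability
condition for the second. One therefore solves in turn three linear equations, for $W$, $\beta$
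and $H$. The Einstein equations are checked in appendix B. All of these solutions
have $F^2=0$. The choice $W=q(u)z^2$, $\beta=0$ gives the charged waves of \cite{KL}.

\subsection{Deformations of $AdS_5$}\label{secdef}

On the unit ball in $\mathbb C^2$, put $\varrho=1-|z|^2$ and
$J_0=-\frac i2\ddb\log\varrho$. This is the K\"ahler form of the Bergman metric $h_0$,
whose Ricci form is $-6J_0$. The corresponding solution \eqref{tl} is $AdS_5$, and
$\varrho=1/(1+r^2)$ in terms of the radial co-ordinate of \cite{GGS}.

Let $\chi$ be any real smooth function on the closed ball, with
$\delta=\|\chi\|_{C^5}$ sufficiently small. In appendix C we prove that there are smooth
functions $w,s$ on the open ball satisfying
\be\label{MA}
J=J_0+i\ddb w,\qquad J\wedge J=e^{6w+s}J_0\wedge J_0,\qquad J\wedge\ddb s=0 .
\ee
Moreover, measured with $h_0$, the functions $w-\chi$ and $s+6\chi$ and their first four
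covariant derivatives are $O(\delta\varrho)$. So are $\ddb\chi$ and its first two
covariant derivatives.

The second equation in \eqref{MA} gives $\rho=-6J-i\ddb s$, and the third then
says that the scalar curvature is $-24$. We obtain a solution \eqref{tl} on
$\mathbb R^5$ with
\be
A=\tfrac12d^cs,\qquad \omega=d^c\left(\log\varrho-2w-\tfrac12s\right),
\qquad d^c=\tfrac i2(\bar\partial-\partial).
\ee
Since $h-h_0=O(\delta\varrho)$, the metric $h$ is complete. The spacetime is then
geodesically complete, because conservation of the momentum along $\partial_t$ makes the $h$-speed
of any geodesic constant.

In a frame containing $e^0$, the Riemann tensor is polynomial in the curvature of $h$, $G$
and $\hat\nabla G$. It therefore equals that of $AdS_5$ up to $O(r^{-2})$. The solutions are thus
asymptotically locally $AdS_5$ by the curvature criterion used in \cite{GGS}. We do not
analyse their conformal boundary here.

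To see that there are no CTCs, we use $|d\log\varrho|^2_{h_0}=4(1-\varrho)$ and
$|d\chi|^2_{h_0}=O(\delta^2\varrho)$. The $h_0$-gradient of $\log\varrho$ is
$-2\varrho$ times the Euclidean dilatation vector, so its contraction with $d\chi$
is $O(\delta\varrho)$. Hence
\be
g^{tt}=-1+|\omega|_h^2=-\varrho\,\big(1+O(\delta)\big)<0 ,
\ee
and $t$ is a global time function.

\subsection{Solitons}\label{secsol}

Explicit examples follow from imposing $U(2)$ symmetry. Let $\sigma_i$ be the
one-forms on $S^3$ used in \cite{GGS}, with $\sigma_3=d\phi+\cos\theta\,d\psi$. Put
$x=r^2$ and take
\be
h=\frac{dr^2}V+\frac{r^2}4\left(\sigma_1^2+\sigma_2^2+V\sigma_3^2\right),\qquad
J=-\tfrac14d(x\sigma_3),\qquad V=1+x+\frac ax+\frac b{x^2} .
\ee
With $d\tau=dx/(xV)$, holomorphic co-ordinates are
$z^1=e^{(\tau-i\phi-i\psi)/2}\cos\frac\theta2$ and
$z^2=e^{(\tau-i\phi+i\psi)/2}\sin\frac\theta2$. Any function $k(\tau)$ satisfies
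\be\label{rad}
i\ddb k=-\tfrac12d(k'\sigma_3).
\ee
The Ricci form is $\rho=-i\ddb\log(x^2Ve^{-2\tau})=-6J+\frac a2d(\sigma_3/x)$, and the
last term is self-dual. So the scalar curvature is $-24$, and \eqref{tl} becomes
\be\label{u2}
ds_5^2=-\left[dt+\left(\frac x2+\frac a{4x}\right)\sigma_3\right]^2+h,
\qquad A=-\frac a{4x}\sigma_3 .
\ee
After reversing two gauge fields, this is the case $U_0^2=U_0^3=0$, $a=-2U_0^1$ of \cite{DK}.

For an integer $p\ge3$, give $\phi$ period $4\pi/p$ and choose
\be\label{solpar}
x\ge x_0=p-2,\qquad a=-2x_0^2,\qquad b=x_0^2(x_0-1).
\ee
Then $x^2V=(x-x_0)\left[x^2+(1+x_0)x+x_0(1-x_0)\right]$ is positive for $x>x_0$,
and $xV\simeq p\,(x-x_0)$ near $x_0$. This is the condition for $h$ to extend smoothly over
a two-sphere at $x=x_0$, giving the total space of ${\cal O}(-p)$. The one-form
$\omega=(x^2-x_0^2)\sigma_3/2x$ vanishes there, so the spacetime is smooth. It is
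asymptotic to $AdS_5/\mathbb Z_p$. For $x>x_0$ the coefficient of $\sigma_3^2$ in the metric is
\be
\frac{xV}4-\frac{(x^2-x_0^2)^2}{4x^2}=\frac{(x-x_0)(x^2+x_0x+x_0^3)}{4x^2}>0 .
\ee
Thus $|\omega|_h<1$ everywhere, and again there are no CTCs.

\section{The IIB solutions and their supersymmetry}

Write the metric on $Y$ locally as $ds_{KE}^2+(d\xi+\sigma)^2$, where $d\sigma=2I$ and
$I=e^{57}+e^{68}$ is the transverse K\"ahler form. The uplift of any solution of
\eqref{eom} is \cite{cejm,BL,GGS}
\begin{align}
ds^2_{10}&=ds_5^2+ds_{KE}^2+(e^9)^2,\qquad e^9=-(d\xi+\sigma+A),\nonumber\\
F^{(5)}&=-4\left(e^{01234}+e^{56789}\right)+I\wedge\left(*F-e^9\wedge F\right).
\label{uplift}
\end{align}
The other fields are trivial, so the only condition for supersymmetry is
\be\label{kse}
D_m\e+\tfrac i{16}\slashed F^{(5)}\Gamma_m\e=0,\qquad \Gamma_{11}\e=-\e .
\ee
A slash denotes Clifford multiplication, for example
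$\Fs=\frac12F_{\mu\nu}\Gamma^{\mu\nu}$. Unless stated otherwise we count Killing spinors over
contractible open sets of spacetime and of $Y$.

The answer will involve two equations for D=5 Dirac spinors. The first is the Killing
spinor equation of the minimal theory,
\be\label{singlet}
\left(\nabla_\mu+\tfrac{3i}2A_\mu+\tfrac12\gamma_\mu+\tfrac i4F_{\mu\nu}\gamma^\nu
-\tfrac i4\Fs\gamma_\mu\right)\eta=0 .
\ee
The second is the system
\be\label{triplet}
{\cal D}_\mu\zeta\equiv\left(\nabla_\mu-\tfrac i2A_\mu+\tfrac12\gamma_\mu
-\tfrac i4F_{\mu\nu}\gamma^\nu\right)\zeta=0,\qquad \Fs\zeta=0 .
\ee
Let $n$ and $n'$ be the complex dimensions of their solution spaces, so that $N_5=2n$. We
first show that
\be\label{count}
\NB=2n+6n'\quad\text{if $Y$ is locally $S^5$},\qquad \NB=2n\quad\text{otherwise},
\ee
and then we find all solutions with $n'\ne0$.

\subsection{Reduction of the Killing spinor equation}

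The chiral spinors form a product $\mathbb C^4\otimes\mathbb C^4$. The factors carry commuting
Clifford algebras $\gamma_\mu$ and $\tau_5,\dots,\tau_9$, with $\gamma_{01234}=-i$ and
$\tau_{56789}=1$. As shown in appendix A, equation \eqref{kse} is equivalent to
\begin{align}
\partial_\xi\e&=\left(\tfrac12\Is-\tfrac i2\tau_9+\tfrac14\Fs-\tfrac i8\Is\Fs\right)\e,
\label{k9}\\
\tilde\nabla_a\e&=\left(\tfrac12I_{ab}\tau^b\tau_9+\tfrac i2\tau_a
+\tfrac i8\Fs\Is\tau_9\tau_a\right)\e,\label{ka}\\
(\nabla_\mu-A_\mu\partial_\xi)\e&=-\left(\tfrac12\gamma_\mu
+\tfrac i4F_{\mu\nu}\gamma^\nu\tau_9+\tfrac18\Is\tau_9\Fs\gamma_\mu\right)\e,\label{kmu}
\end{align}
where $a=5,\dots,8$ and $\tilde\nabla_a=\nabla^{KE}_a-\sigma_a\partial_\xi$.

Decompose $\e=\e_-+\e_0+\e_+$ according to the eigenvalues $-2i,0,2i$ of $\Is$. On the internal factor these have
multiplicities $1,2,1$, and $\tau_9$ takes the values $1,-1,1$. Write
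$\tau_a=\tau_a^++\tau_a^-$, where $\tau_a^\pm$ shifts the eigenvalue by $\pm2i$. Then
$I_{ab}\tau^b=-i(\tau_a^+-\tau_a^-)$, and \eqref{k9}, \eqref{ka} become
\be\label{six}
\begin{aligned}
\partial_\xi\e_-&=-\tfrac{3i}2\e_-, &\qquad
\tilde\nabla_a\e_-&=\tfrac14\Fs\tau_a^-\e_0,\\
\partial_\xi\e_0&=\left(\tfrac i2+\tfrac14\Fs\right)\e_0, &
\tilde\nabla_a\e_0&=i\tau_a^-\e_+,\\
\partial_\xi\e_+&=\left(\tfrac i2+\tfrac12\Fs\right)\e_+, &
\tilde\nabla_a\e_+&=\left(i-\tfrac14\Fs\right)\tau_a^+\e_0 .
\end{aligned}
\ee
Now $\partial_\xi$ commutes with $\tilde\nabla_a$, and $\Fs$ is constant along $Y$. Also, only
the lowest eigenspace is annihilated by all the $\tau^-_a$, and only the highest by all the
$\tau_a^+$. The compatibility conditions of the three lines of \eqref{six} are therefore
\be
\Fs(\Fs+8i)\e_0=0,\qquad \Fs\e_+=0,\qquad \Fs(\Fs-4i)\e_0=0 .
\ee
Subtracting the third from the first, we find the key constraint
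\be\label{key}
\Fs\e_0=\Fs\e_+=0 .
\ee

With \eqref{key}, the field strength drops out of \eqref{six}. What remains is the Killing
spinor equation of the undeformed space $Y$, namely $\nabla^Y_M\e=\frac i2\tau_M\e$ for $M=5,\dots,9$,
and in it $\e_-$ decouples from $\e_0+\e_+$. The solution in the lowest eigenspace is
the canonical Sasaki--Einstein spinor $\vartheta$, of $\xi$-charge $-3/2$. Let
$\vartheta_1,\dots,\vartheta_d$ be a basis for the solutions with no component in that eigenspace.
They have $\xi$-charge $1/2$.

If $Y$ is locally $S^5$ there are four solutions in all, so $d=3$. Conversely, suppose $d>0$.
Integrability says that the elements $C_{MNPQ}\tau^{PQ}$ of $\mathfrak{spin}(5)$, built from the Weyl tensor of
$Y$, annihilate $\vartheta$ and $\vartheta_1$. The stabiliser of $\vartheta$ is an
$\mathfrak{su}(2)$ whose non-zero elements are invertible on the middle eigenspace. The middle
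component of $\vartheta_1$ cannot vanish on an open set, since the second line of \eqref{six}
would then give $\vartheta_1=0$. Hence the Weyl tensor vanishes and $Y$ is locally $S^5$.

Every Killing spinor thus has the form
\be\label{form}
\e=\eta\otimes\vartheta+\sum_{k=1}^d\zeta_k\otimes\vartheta_k,\qquad \Fs\zeta_k=0,
\ee
where $\eta$ and $\zeta_k$ are spinors on the D=5 spacetime. It remains to impose \eqref{kmu},
which preserves each eigenspace of $\Is$. On $\e_-$ it is \eqref{singlet}. On $\e_0$ it is
${\cal D}_\mu\e_0=0$. On $\e_+$ it is ${\cal D}_\mu\e_+=0$, because
$[\Fs,\gamma_\mu]=-2F_{\mu\nu}\gamma^\nu$ and $\Fs\e_+=0$. So each $\zeta_k$ obeys
\eqref{triplet}. Conversely, any such $\eta$ and $\zeta_k$ give a solution of \eqref{kse}.
This proves \eqref{count}.

If $F\equiv0$, then \eqref{singlet} and \eqref{triplet} coincide in the gauge $A=0$, and
$\NB=4N_5$ on $S^5$. From now on we assume $F\not\equiv0$.

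\subsection{The solutions with extra Killing spinors}

Let $\zeta\ne0$ solve \eqref{triplet}, and put $\bar\zeta=i\zeta^\dagger\gamma_0$. Then
\be\label{bar}
\nabla_\mu\bar\zeta=\bar\zeta\left(-\tfrac i2A_\mu+\tfrac12\gamma_\mu
+\tfrac i4F_{\mu\nu}\gamma^\nu\right),\qquad\bar\zeta\Fs=0 .
\ee
It follows that
$\nabla_\mu(\bar\zeta\zeta)=-\frac i4\bar\zeta[\Fs,\gamma_\mu]\zeta=0$. There are therefore two
cases, corresponding to the two types of $Spin(1,4)$ orbit \cite{gghpr}. If
$\bar\zeta\zeta\ne0$, there is a unit timelike vector $U=e_0$ with $\gamma_0\zeta=-i\zeta$.
Then $\gamma_{1234}\zeta=\zeta$, and the two-forms annihilating $\zeta$ are the self-dual
forms on $U^\perp$. If $\bar\zeta\zeta=0$, then $\zeta$ is annihilated by a null one-form $e^-$,
and the two-forms annihilating $\zeta$ are the wedge products of $e^-$ with one-forms orthogonal to it.
In both cases $\ker\Fs$ is two-dimensional wherever $F\ne0$.

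We first show that $n'\le1$. Charge conjugation $\zeta\mapsto\zeta^c$ is antilinear and
anticommutes with $\gamma_\mu$. It preserves $\ker\Fs$, and \eqref{triplet} gives
${\cal D}_\mu\zeta^c=(\gamma_\mu-iA_\mu)\zeta^c$. If $n'\ge2$, the solutions span $\ker\Fs$
where $F\neq0$, so ${\cal D}_\mu$ preserves this kernel. Then so does each $\gamma_\mu$, which
contradicts the irreducibility of the Clifford representation.

Now consider the timelike case. The map $v\mapsto\slashed v\zeta$ identifies $U^\perp$ with the
spinors of opposite chirality. We can therefore define an orthogonal complex structure $J$ on $U^\perp$ by
\be
J_{ij}\gamma^j\zeta=i\gamma_i\zeta .
\ee
It is anti-self-dual, and $\Js\zeta=2i\zeta$. Differentiating $\slashed U\zeta=-i\zeta$ and
using \eqref{triplet} gives
$(\nabla_\mu U_j)\gamma^j\zeta=(ig_{\mu j}+\frac12F_{\mu j})\gamma^j\zeta$. That is,
\be
\nabla_0U_j=0,\qquad \nabla_iU_j=J_{ij}+\tfrac12F_{ij}.
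\ee
So $U=\partial_t$ is a Killing vector, the metric is $-(e^0)^2+h$, and $de^0=-2J-F$. Both $F$ and
$J$ descend to the base, since they are closed and have no component along $U$.

Choose the gauge $A=-3e^0+P$, with $P$ a one-form on the base. With the spin connection
\eqref{tconn}, all terms in \eqref{triplet} that involve $J$ or $F$ cancel, leaving
\be\label{parallel}
\partial_t\zeta=0,\qquad \left(\hat\nabla_j-\tfrac i2P_j\right)\zeta=0 .
\ee
Hence $J$ is parallel and $h$ is K\"ahler. On a K\"ahler surface the spinors with
$\Js=\pm2i$ form line bundles of curvature $\pm\frac i2\rho$, so \eqref{parallel} is solvable
precisely when $dP=\rho$. Since $F=-3de^0+dP$, this condition reads
\be
\rho=-6J-2F .
\ee
As $F$ is self-dual, the scalar curvature is $-24$, and we have arrived at \eqref{tl}. Read
backwards, the calculation shows that every solution \eqref{tl} admits such a spinor.

The null case is worked out in appendix B. There we show that a null solution of
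\eqref{triplet} exists exactly for the backgrounds \eqref{nl}--\eqref{nl2}. Thus $n'=1$ for the two
classes of section 2 and $n'=0$ otherwise. Together with \eqref{count}, this proves \eqref{main}.

In the minimal theory, a solution with more than four real local Killing spinors is locally
$AdS_5$ with $F=0$ \cite{GG,preon}. Therefore, for $F\not\equiv0$,
\be\label{values}
\NB\in\{0,2,4,6,8,10\}.
\ee

\subsection{The D=5 supersymmetry of the timelike class}

To obtain $\NB$ for a solution \eqref{tl}, we still need $n$. Recall that a real function $\mu$ on a
K\"ahler manifold is a Killing potential if $J\nabla\mu$ is a Killing vector, or equivalently if
$\nabla^{1,0}\nabla^{1,0}\mu=0$. Choose a real function $\kappa$ with $i\ddb\kappa=2(J+F)$. We
claim that
\be\label{crit}
n=\dim\left\{\alpha\ \text{holomorphic}:\ |\alpha|^2e^\kappa\ \text{is a Killing potential}\right\}.
\ee

Let $\eta$ solve \eqref{singlet}. From \eqref{bar} we get
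$d(\bar\zeta\eta)=-2iA\,\bar\zeta\eta$, and since $F\not\equiv0$ this forces $\bar\zeta\eta=0$.
Write $\eta=\eta_L+\eta_R$, with $\gamma_0\eta_L=-i\eta_L$ and $\gamma_0\eta_R=i\eta_R$. Then
$\eta_L$ is orthogonal to $\zeta$, so it lies in the line bundle $\Lambda$ on which $\Js=-2i$.

We now use the gauge $A=-\frac13e^0+\frac23B$, with $B$ on the base, so that $dB=F-J$. Put
$D=\hat\nabla+iB$ and $\lambda_j=\frac12(\delta_{ji}-iJ_{ji})\gamma^i$. By \eqref{tconn}, the time
component of \eqref{singlet} is $\partial_t\eta=0$, and the other components are
\be\label{LR}
D_j\eta_L=-\lambda_j\eta_R,\qquad D_j\eta_R=-(\delta_{ji}+iF_{ji})\gamma^i\eta_L .
\ee
The curvature of $D$ on $\Lambda$ is $-\frac i2\rho+i(F-J)=2i(J+F)$. So $\Lambda$ is a
holomorphic line bundle, with a holomorphic frame of squared norm $e^\kappa$.

The map $\eta_R\mapsto\lambda_j\eta_R$ is a parallel isomorphism onto the $\Lambda$-valued
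$(1,0)$-forms. The first equation in \eqref{LR} therefore says that $\eta_L$ is holomorphic, and it
determines $\eta_R$. Using $\lambda_j\eta_L=0$, the second equation becomes
\be
D_iD_j\eta_L=(\delta_{ik}+iF_{ik})(\delta_{jk}-iJ_{jk})\,\eta_L .
\ee
The right-hand side has type $(0,1)$ in $i$ and type $(1,0)$ in $j$, and subtracting its transpose
gives the curvature $2i(J+F)_{ij}\eta_L$. This mixed component of the equation thus holds for
every holomorphic section. The only remaining condition is $D^{1,0}D^{1,0}\eta_L=0$. Since
$D^{1,0}\bar\eta_L=0$, it is equivalent to $\nabla^{1,0}\nabla^{1,0}|\eta_L|^2=0$. This proves
\eqref{crit}.

The Killing potential in \eqref{crit} is not constant when $\alpha\neq0$, because $J+F\ne0$. In
particular, if $h$ has no holomorphic Killing vector then $N_5=0$ and $\NB=6$.

\section{Supersymmetry of black holes, deformations and solitons}

Throughout this section $Y=S^5$.

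\subsection{Black holes}

Both exceptional classes have $F^2\ge0$. Hence $\NB=N_5$ whenever $F^2<0$ at some point. For
example, the non-extremal Reissner--Nordstr\"om--$AdS$ black holes have $\NB=0$, and the static
half-supersymmetric solutions of \cite{London} have $\NB=4$.

There is also a criterion that uses only the horizon. Suppose that $F^2\not\equiv0$, and that a
Killing vector $X$ preserving $F$ has a Killing horizon. By this we mean a null hypersurface with normal
$X$, such that $g(X,X)$ does not vanish identically near any of its points. The horizon may be degenerate or
non-compact. We claim that $\NB=N_5$.

If not, the solution is in the timelike class. Where $F\ne0$, the unit vector $U$ spans the
kernel of $F$, so $[X,U]=0$ there. Since $[X,U]$ is a Killing vector, it then vanishes everywhere,
and $g(X,X)$ is constant along the flow of $U$. But $U$ is timelike, and hence transverse to the
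horizon. So $g(X,X)$ vanishes on an open set meeting the horizon, which is a contradiction.

The supersymmetric black holes of \cite{CCLP}, with two independent angular momenta, have $N_5=2$ and $F^2\not\equiv0$.
They therefore preserve precisely two type IIB supersymmetries. The case of equal angular momenta is
the result of \cite{GGS}.

\subsection{Deformations of $AdS_5\times S^5$}

In the frame of \cite{GGS}, the deformation considered there has
\be
F=4f(1+r^2)^{-3/2}(e^{12}-e^{34}),\qquad de^0=2(e^{14}-e^{23})+F .
\ee
For $f\ne0$ we have $F^2>0$, so only the timelike class is in question. The one-form $\tilde e^0$ of
\eqref{tl} would have to satisfy $*F=\tilde e^0\wedge F$, and so $\tilde e^0=-e^0$. Then
$d\tilde e^0=-2J-F$ gives $J=e^{14}-e^{23}$. This has the same duality as $F$, which is not allowed.
Hence $\NB=N_5$, in agreement with \cite{GGS}.

The deformations of section \ref{secdef} behave differently. Their uplifts are smooth solutions on
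$\mathbb R^5\times S^5$, and by \eqref{count} they all have $\NB\ge6$. Let
${\cal P}\subset L^2(S^3)$ be the closed subspace of functions whose harmonic extension to the ball is pluriharmonic.
The Lie algebra $\mathfrak{su}(2,1)$ of the automorphism group of the ball acts on $S^3$. We claim that
$\NB=6$ exactly, provided that
\be\label{generic}
Z\chi|_{S^3}\notin{\cal P}\qquad\text{for all non-zero } Z\in\mathfrak{su}(2,1).
\ee
To see this, suppose that the flow $\varphi_t$ of $Z$ preserves $F=\frac i2\ddb s$. Then
$s\circ\varphi_t-s$ is pluriharmonic. As $s$ has boundary value $-6\chi$, we get
$Z\chi|_{S^3}\in{\cal P}$. So \eqref{generic} implies that no non-zero $Z$ preserves $F$, and in particular
that $F\not\equiv0$. If $n>0$, then \eqref{crit} supplies a non-zero holomorphic Killing vector of $h$.
It is complete because $h$ is, so it lies in $\mathfrak{su}(2,1)$, and it preserves $F$. This is
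impossible, so $N_5=0$ and $\NB=6$.

Condition \eqref{generic} is open and invariant under rescaling of $\chi$. It is also non-empty. Take
$\chi|_{S^3}$ to be a sum of four bump functions with small disjoint supports, having strict maxima at
four points in general position in $\mathbb{CP}^2$. Suppose that $Z\chi\in{\cal P}$. This function
vanishes on an open subset of $S^3$. Its pluriharmonic extension then vanishes on each disc, cut out by a complex line, whose
boundary lies in that subset. These discs fill an open set, so $Z\chi=0$ on $S^3$. The flow of $Z$
therefore fixes the four maxima, and $Z=0$.

Finally, a solution \eqref{tl} with $F\not\equiv0$ determines $U$ and $J$. It therefore determines
$\chi|_{S^3}$ up to ${\cal P}$ and up to automorphisms of the ball, which form a finite-dimensional group.
Since ${\cal P}$ omits all spherical harmonics of bidegree $(j,k)$ with $j,k\ge1$, the family of
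inequivalent deformations with $\NB=6$ is infinite-dimensional.

\subsection{Solitons}

Consider first the local solutions \eqref{u2} with $a\ne0$, on a spherical shell in $\mathbb C^2$. By
\eqref{rad} we may take $\kappa=\kappa(\tau)$ with $\kappa'=x+a/x$. The space in \eqref{crit} is
finite-dimensional and $U(2)$-invariant. By Hartogs' theorem it is therefore a sum of complete spaces of
homogeneous polynomials in $z^1,z^2$. Degree $k$ occurs precisely when
\be
|z^1|^{2k}e^\kappa=e^{k\tau+\kappa}\cos^{2k}\tfrac\theta2
\ee
is a Killing potential. The Killing potentials invariant under the maximal torus are the affine
functions of its moment maps, $x$ and $x\cos^2\frac\theta2$. So $k\le1$.

For $k=1$ we need $e^{\tau+\kappa}\propto x$. This means $1+\kappa'=V$, or $b=0$. For $k=0$ we need
$e^\kappa\propto c+x$ for a constant $c$. This means $(c+x)(x+a/x)=xV$, which gives $c=1$ and $b=a$. We
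conclude that
\be\label{table}
(N_5,\NB)=\begin{cases}(4,10)& b=0,\\ (2,8)& b=a,\\ (0,6)&\text{otherwise.}\end{cases}
\ee
Together with the examples of section 4.1, this shows that every value in \eqref{values} occurs.

For the solitons \eqref{solpar}, the flux of $F$ through the two-sphere is $\pm2\pi(p-2)$. Since
$\xi$ has period $2\pi$, the uplift is smooth. It is the sphere bundle of $L\oplus L\oplus L$, where
$L$ is a line bundle of degree $\pm(p-2)$. The first Chern class of the K\"ahler base evaluates to
$2-p$ on the two-sphere, so the second Stiefel--Whitney class of the uplift is
$(2-p)+3(p-2)=0$ mod $2$. The ten-dimensional manifold is thus spin. It is also simply connected and
the fields are real analytic, so all local Killing spinors extend globally.

The case $b=a$ does not arise in \eqref{solpar}, and $b=0$ holds only for $p=3$. The solitons with
$p\ge4$ therefore preserve exactly six type IIB supersymmetries, although they are not supersymmetric in the
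minimal theory. For $p=3$ the solution is
\be
ds_5^2=-\left[dt+\frac{r^4-1}{2r^2}\,\sigma_3\right]^2+\frac{dr^2}V
+\frac{r^2}4\left(\sigma_1^2+\sigma_2^2+V\sigma_3^2\right),\qquad
A=\frac{\sigma_3}{2r^2},
\ee
with $V=(r^2-1)(r^2+2)/r^2$ and $r\ge1$. Its uplift preserves ten supersymmetries. This is the largest
number possible for the uplift of any solution with $F\not\equiv0$.

\appendix

\section{Formulae for the reduction of the Killing spinor equation}

Here $\Gamma_{11}=\Gamma_0\cdots\Gamma_9$. On spinors with $\Gamma_{11}=-1$ we define
\be
\gamma_\mu=i\Gamma_{01234}\Gamma_\mu,\qquad \tau_M=\Gamma_{56789}\Gamma_M\qquad(M=5,\dots,9).
\ee
The $\gamma_\mu$ commute with the $\tau_M$, and
\be
\Gamma_\mu\Gamma_\nu=\gamma_\mu\gamma_\nu,\quad \Gamma_M\Gamma_N=\tau_M\tau_N,\quad
\Gamma_\mu\Gamma_M=-i\gamma_\mu\tau_M,\quad\gamma_{01234}=-i,\quad\tau_{56789}=1 .
\ee
On $\Gamma_m\e$, which has $\Gamma_{11}=1$, a five-form and its Hodge dual act in the same way. Hence
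\be\label{flux}
\tfrac i{16}\slashed F^{(5)}\Gamma_m\e
=\left(\tfrac i2\Gamma_{01234}-\tfrac i8\Is\Fs\Gamma_9\right)\Gamma_m\e
=\left(-\tfrac i2\Gamma_{56789}-\tfrac i8\Is\Fs\Gamma_9\right)\Gamma_m\e .
\ee
The metric \eqref{uplift} is a circle fibration with $de^9=-2I-F$ over a product. Its spin connection gives
\be\label{conn}
\begin{aligned}
D_9&=-\partial_\xi+\tfrac12\Is+\tfrac14\Fs,\qquad
D_a=\tilde\nabla_a-\tfrac12I_{ab}\Gamma^b\Gamma_9,\\
D_\mu&=\nabla_\mu-A_\mu\partial_\xi-\tfrac14F_{\mu\nu}\Gamma^\nu\Gamma_9 .
\end{aligned}
\ee
Adding \eqref{flux} and \eqref{conn} yields \eqref{k9}--\eqref{kmu}.

For the D=5 metric $-(e^0)^2+h$, with $G=de^0=-2J-F$, we have
$\omega_{i0}=\frac12G_{ij}e^j$ and $\omega_{ij}=\hat\omega_{ij}+\frac12G_{ij}e^0$. Therefore
\be\label{tconn}
\nabla_0=\partial_t-\tfrac12\Js-\tfrac14\Fs,\qquad
\nabla_j=\hat\nabla_j+\left(\tfrac12J_{ji}+\tfrac14F_{ji}\right)\gamma^i\gamma^0,
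\ee
where $\hat\nabla_j$ is the derivative along the horizontal lift.

\section{Formulae for the null class}

Let $\zeta$ be a null solution of \eqref{triplet}. Choose a frame with
$ds^2_5=2e^+e^-+e^ie^i$, $i=1,2,3$, in which $\zeta$ is constant and
\be
\gamma^-\zeta=0,\qquad\gamma_3\zeta=\zeta,\qquad\gamma_2\zeta=i\gamma_1\zeta .
\ee
The volume form is then $e^-\wedge e^+\wedge e^{123}$. The condition $\Fs\zeta=0$ says that
$F=f_i\,e^i\wedge e^-$. We expand ${\cal D}_\mu\zeta=0$ in the basis
$\zeta,\gamma_1\zeta,\gamma^+\zeta,\gamma^+\gamma_1\zeta$ and find that it is equivalent to
\be\label{nconn}
\omega_{+-}=e^3,\qquad\omega_{+i}=-\delta_{i3}e^-,\qquad
\omega_{ij}=\delta_{i3}e^j-\delta_{j3}e^i+\e_{ijk}\left(\delta_{k3}A-\tfrac12f_ke^-\right).
\ee
The first two equations show that the vector dual to $e^-$ is Killing and that
$de^-=-2e^3\wedge e^-$. Locally, then, $e^-=du/z^2$ for some functions $u$ and $z>0$, and
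$e^3\equiv dz/z$ modulo $du$.

Since $F\wedge du=0$, we can choose the gauge $A=W\,du$. This only rotates $e^1$ and $e^2$. The structure
equations now give $d[z(e^1+ie^2)]\equiv0$ modulo $du$, so $z(e^1+ie^2)\equiv dx+i\,dy$. The null
rotations that fix $\zeta$ shift the $e^i$ by arbitrary multiples of $e^-$, and we use them to set
$e^i=dx^i/z$. Writing the Killing vector as $\partial_v$, we have
$e^+=dv+\beta+\frac12H\,du$ with $\beta$ and $H$ independent of $v$. The function $W$ is independent of $v$
because $\iota_{\partial_v}F=0$. This is the form \eqref{nl}.

For this frame, a direct calculation gives the first two equations of \eqref{nconn} identically, together with
\be
\omega_{ij}=\delta_{i3}e^j-\delta_{j3}e^i-\tfrac12z^2\e_{ijk}(\curl\beta)_k\,e^- .
\ee
We also have $A=z^2We^-$ and $f_k=z^3\partial_kW$. So \eqref{nconn} holds if and only if
$(\curl\beta)_k=z\,\partial_kW-2W\delta_{k3}$. This is the second equation in \eqref{nl1}, and its
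divergence is the first.

It remains to impose the Einstein equations. Write $g=\tilde g/z^2$. The only non-zero Christoffel symbols of
$\tilde g$ with an upper index $i$ are
\be
\tilde\Gamma^i_{uu}=\partial_u\beta_i-\tfrac12\partial_iH,\qquad
\tilde\Gamma^i_{uj}=-\tfrac12\e_{ijk}(\curl\beta)_k .
\ee
The conformal transformation of the Ricci tensor gives
$R_{\mu\nu}+4g_{\mu\nu}=\tilde R_{\mu\nu}-3z^{-1}\tilde\Gamma^z_{\mu\nu}$. Its non-zero components are
\be
R_{uj}+4g_{uj}=z^3\partial_i\big(z^{-3}\tilde\Gamma^i_{uj}\big),\qquad
R_{uu}+4g_{uu}=z^3\partial_i\big(z^{-3}\tilde\Gamma^i_{uu}\big)+\tfrac12|\curl\beta|^2 .
\ee
The first vanishes because $z^{-3}\curl\beta$ is a gradient. By \eqref{eom} the second must equal
$\frac32z^2|\nabla W|^2$, and this is \eqref{nl2}.

\section{Existence of the deformations}

We use the bounded-geometry H\"older spaces of Cheng and Yau \cite{CY}. Let $C^{k,1/2}$ be the space
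of functions, or tensors, whose pull-backs to $|z|\le\frac12$ by all automorphisms of the ball have uniformly bounded
H\"older norm. Put ${\cal X}^k=\varrho\,C^{k,1/2}$, and let $\Delta$ be the Laplacian of $h_0$.

For $c\ge0$, the operator $\Delta-c:{\cal X}^4\to{\cal X}^2$ is an isomorphism. It is injective by the maximum
principle, since elements of ${\cal X}^4$ tend to zero at the boundary. For surjectivity we use
\be
\Delta\varrho=-4\varrho(1+\varrho)\le-4\varrho .
\ee
Given $y\in{\cal X}^2$, solve $(\Delta-c)f=y$ with zero Dirichlet data on an exhausting sequence of balls. The
maximum principle gives $|f|\le\frac14\varrho\,\sup|y/\varrho|$ on each of them. Interior Schauder estimates then yield a
subsequence converging to a solution in ${\cal X}^4$.

An automorphism taking the origin to $z$ maps the ball of radius $\frac34$ to a set of Euclidean diameter
$O(\varrho(z)^{1/2})$. By Cauchy's estimates, its derivatives of each positive order are $O(\varrho(z)^{1/2})$ on the ball of radius
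$\frac12$. Hence $\chi\mapsto\ddb\chi$ is a bounded map from $C^5$ of the closed ball to ${\cal X}^2$.

Now set $w=\chi+w'$ and $s=-6\chi+s'$, with $w',s'\in{\cal X}^4$. Equations \eqref{MA} say that
\be
\left(\log\frac{J\wedge J}{J_0\wedge J_0}-6w'-s',\ \ \frac{i\ddb s\wedge J}{J_0\wedge J_0}\right)=0 .
\ee
The left-hand side is a smooth map from a neighbourhood of zero in $C^5\times{\cal X}^4\times{\cal X}^4$ to
${\cal X}^2\times{\cal X}^2$, and it vanishes at zero. Its derivative there with respect to $(w',s')$ is
\be
(w',s')\mapsto\left(\tfrac12(\Delta-12)w'-s',\ \tfrac14\Delta s'\right).
\ee
This is triangular with invertible diagonal entries. The implicit function theorem therefore gives a solution for all small
$\delta=\|\chi\|_{C^5}$, with $w'$ and $s'$ of norm $O(\delta)$ in ${\cal X}^4$. Applying elliptic regularity
alternately to the equations for $w$ and $s$ shows that both are smooth in the open ball.

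\begin{thebibliography}{99}

\bibitem{cejm} A.~Chamblin, R.~Emparan, C.~V.~Johnson and R.~C.~Myers,
``Charged AdS black holes and catastrophic holography,'' hep-th/9902170.

\bibitem{BL} A.~Buchel and J.~T.~Liu, ``Gauged supergravity from type IIB string
theory on $Y^{p,q}$ manifolds,'' hep-th/0608002.

\bibitem{ABMM} O.~Aharony, F.~Benini, O.~Mamroud and E.~Milan, ``A gravity
interpretation for the Bethe Ansatz expansion of the ${\cal N}=4$ SYM index,''
arXiv:2104.13932.

\bibitem{GGS} J.~P.~Gauntlett, J.~B.~Gutowski and N.~V.~Suryanarayana,
``A deformation of $AdS_5\times S^5$,'' hep-th/0406188.

\bibitem{GG} J.~P.~Gauntlett and J.~B.~Gutowski, ``All supersymmetric solutions
of minimal gauged supergravity in five dimensions,'' hep-th/0304064.

\bibitem{BK} K.~Behrndt and D.~Klemm, ``Black holes in G\"odel-type universes
with a cosmological constant,'' hep-th/0401239.

\bibitem{GR} J.~B.~Gutowski and H.~S.~Reall, ``Supersymmetric $AdS_5$ black
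holes,'' hep-th/0401042.

\bibitem{SSS} A.~Sinha, J.~Sonner and N.~V.~Suryanarayana, ``At the horizon of a
supersymmetric $AdS_5$ black hole: isometries and half-BPS giants,'' hep-th/0610002.

\bibitem{CCLP} Z.-W.~Chong, M.~Cveti\v c, H.~L\"u and C.~N.~Pope, ``General
non-extremal rotating black holes in minimal five-dimensional gauged
supergravity,'' hep-th/0506029.

\bibitem{KO} R.~R.~Khuri and T.~Ort\'\i n, ``A non-supersymmetric dyonic extreme
Reissner--Nordstr\"om black hole,'' hep-th/9512178.

\bibitem{BTV} I.~Bena, H.~Triendl and B.~Vercnocke, ``Camouflaged
supersymmetry,'' arXiv:1111.2601.

\bibitem{GR2} J.~B.~Gutowski and H.~S.~Reall, ``General supersymmetric $AdS_5$
black holes,'' hep-th/0401129.

\bibitem{GS} J.~B.~Gutowski and W.~Sabra, ``General supersymmetric solutions of
five-dimensional supergravity,'' hep-th/0505185.

\bibitem{LeB} C.~LeBrun, ``The Einstein--Maxwell equations, extremal K\"ahler
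metrics, and Seiberg--Witten theory,'' arXiv:0803.3734.

\bibitem{KL} J.~Kerimo and H.~L\"u, ``PP-waves in AdS gauged supergravities and
supernumerary supersymmetry,'' hep-th/0408143.

\bibitem{CKZ} M.~M.~Caldarelli, D.~Klemm and E.~Zorzan, ``Supersymmetric gyratons
in five dimensions,'' hep-th/0610126.

\bibitem{CGLP} M.~Cveti\v c, G.~W.~Gibbons, H.~L\"u and C.~N.~Pope, ``Rotating
black holes in gauged supergravities; thermodynamics, supersymmetric limits,
topological solitons and time machines,'' hep-th/0504080.

\bibitem{DK} T.~Durgut and H.~K.~Kunduri, ``Supersymmetric asymptotically locally
$AdS_5$ gravitational solitons,'' arXiv:2307.02466.

\bibitem{gghpr} J.~P.~Gauntlett, J.~B.~Gutowski, C.~M.~Hull, S.~Pakis and
H.~S.~Reall, ``All supersymmetric solutions of minimal supergravity in five
dimensions,'' hep-th/0209114.

\bibitem{preon} J.~Grover, J.~B.~Gutowski and W.~Sabra, ``Vanishing preons in the
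fifth dimension,'' hep-th/0608187; J.~Figueroa-O'Farrill, J.~Gutowski and
W.~Sabra, ``The return of the four- and five-dimensional preons,'' arXiv:0705.2778.

\bibitem{London} L.~A.~J.~London, ``Arbitrary dimensional cosmological multi-black
holes,'' Nucl.\ Phys.\ B {\bf 434} (1995) 709.

\bibitem{CY} S.-Y.~Cheng and S.-T.~Yau, ``On the existence of a complete K\"ahler
metric on non-compact complex manifolds and the regularity of Fefferman's
equation,'' Comm.\ Pure Appl.\ Math.\ {\bf 33} (1980) 507.

\end{thebibliography}

\end{document}
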